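\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\eps{{\varepsilon}}
\def\reals{{\mathbb R}}
\def\Fl{{\mathrm{Fl}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Sharper Bound on the Number of Unit-Volume Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $n$ points in three-dimensional space span
$O(n^{13/4+\eps})$ tetrahedra of unit volume, for every $\eps>0$. This
improves the bound $O(n^{7/2})$ of Dumitrescu and T\'oth.
\end{abstract}

\section{Introduction}

How often can the same nonzero volume occur among the simplices spanned by
$n$ points in $\reals^d$? For $d=2$ the question goes back to Oppenheim.
Erd\H{o}s and Purdy~\cite{EP} gave the first bounds and also raised it in
higher dimensions. Their planar bound $O(n^{5/2})$ was lowered to
$O(n^{7/3})$ by Pach and Sharir~\cite{PS}, to $O(n^{44/19})$ by Dumitrescu,
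Sharir and T\'oth~\cite{DST}, to $O(n^{9/4+\eps})$ by Apfelbaum and
Sharir~\cite{AS}, and to $O(n^{20/9})$ by Raz and Sharir~\cite{RS}. For
$d=3$, Dumitrescu and T\'oth~\cite{DT} proved in 2007 the upper bound
$O(n^{7/2})$, and constructed sets with $\Omega(n^3\log\log n)$ unit-volume
tetrahedra. We know of no better published upper bound; the general estimate
of Do~\cite{Do} gives $O(n^{25/7+\eps})$ here.

We reduce the exponent for $d=3$ to $13/4$. Fixing two vertices, projecting
along their line, and applying the Szemer\'edi--Trotter theorem would give
only $n^{10/3}$, even if the projection created no multiple points. To get
below this value we use the idea of \cite{AS}, which builds on the top lines
of \cite{DST}: replace a vertex by a point-line pair, and count matching
pairs as incidences in three dimensions. In space, a vertex has a top
\emph{plane}, and two point-line pairs need not satisfy any equation. We show
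that a set with too many unit-volume tetrahedra has rich top lines, which
cluster in planes, and that these planes restore the matching equation.

\section{Unit-volume tetrahedra in three dimensions}

We write $t_+=\max\{t,0\}$, and $[u,v,w]$ for the determinant of three
vectors.

\begin{theorem}\label{main}
For every $\eps>0$, any $n$ points in $\reals^3$ span $O(n^{13/4+\eps})$
tetrahedra of unit volume.
\end{theorem}

\noindent{\bf Proof.}
Suppose not. Then there are $c_0>1/4$ and sets $S_m$, with $|S_m|\to\infty$,
such that $S_m$ spans at least $|S_m|^{3+c_0}$ unit-volume tetrahedra. We
rescale so that the volume condition reads
\begin{equation}\label{vol}
[x_0-x_3,\;x_1-x_3,\;x_2-x_3]=1 .
\end{equation}
The vertices may be relabeled freely, since a change of sign in (\ref{vol})
is undone by a reflection.

\paragraph{Keeping track of exponents.}
In place of repeated dyadic pigeonholing we use coarse dimension; see
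\cite{Hr} and \cite[Section 2]{BB}. Consider the structure formed by the
reals and the hereditarily finite sets over them, with the field operations,
order, membership, and a well-ordering. Cardinalities and greedy
constructions on finite sets are definable in it. Take a nonprincipal
ultrapower, with field of reals $K$. Name by a constant the hyperfinite set
$S\subset K^3$ given by $(S_m)$, and put $n=|S|$.

For a hyperfinite set $X$, let $\delta(X)$ be the standard part of
$\log|X|/\log n$. For finite tuples $a,C$, let $\delta(a/C)$ be the infimum
of $\delta(X)$ over the hyperfinite sets $X\ni a$ definable from $C$.
Informally, there are $n^{\delta(a/C)}$ choices for $a$ once $C$ is known. We
omit $C$ when it is empty. All objects below have finite $\delta$. We use two
standard facts.
\begin{itemize}
\item[(D1)] $\delta(a,b/C)=\delta(a/C)+\delta(b/a,C)$. Enlarging $C$ cannot
increase $\delta(a/C)$, and $\delta(a/C)=0$ if $a$ belongs to a finite set
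definable from $C$.
\item[(D2)] A hyperfinite set $X$ definable from $C$ has an element $a$ with
$\delta(a/C)=\delta(X)$. Every $a$ has an \emph{independent copy} over $C$,
that is, an element $a'$ of the same type over $C$ with
$\delta(a'/a,C)=\delta(a/C)$.
\end{itemize}
Theorems on finite sets hold for hyperfinite sets by {\L}o\'s's theorem. By
(D2), some $x=(x_0,x_1,x_2,x_3)\in S^4$ satisfies (\ref{vol}) and
\[
\delta(x)=3+c,\qquad c>1/4,\qquad \delta(x_i)\le1 .
\]
We derive a contradiction. We will often use the following consequence of
(\ref{vol}): a vertex is determined by the other three vertices and the line
joining it to one of them.

The next three lemmas are proved in the appendix. They express, in this
language, the theorems of Szemer\'edi and Trotter~\cite{ST}, Elekes and
T\'oth~\cite{ET}, and Guth and Katz~\cite{GK}. In the first two, all
dimensions may be taken over an arbitrary tuple $C$.

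\begin{lemma}\label{lines}
If a point $p$ lies on a line $G$, then
$\delta(p,G)\le\max\{\frac23(\delta(p)+\delta(G)),\delta(p),\delta(G)\}$. If
$\kappa=\delta(p/G)>0$, then $\delta(G/p)\le(\delta(p)-2\kappa)_+$.
\end{lemma}

\begin{lemma}\label{planes}
Let $p$ lie on a plane $\pi$ in $K^3$, with $\delta(p)\le\sigma$ and
$\kappa=\delta(p/\pi)>0$. Then either
\begin{itemize}
\item[(a)] $\delta(\pi)\le2\sigma-2\kappa+(\sigma-2\kappa)_+$, or
\item[(b)] there is a line $G$ with $p\in G\subset\pi$ and $\delta(G/\pi)=0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{gk}
Let $p$ lie on a line $\ell$ in $K^3$. Suppose that $\kappa=\delta(p/\ell)$
and $\lambda=\delta(\ell/p)$ are positive and $\lambda+3\kappa>\delta(p)$.
For every $\theta<2\lambda+\kappa$ there is a plane $\Pi\supset\ell$ with
$\delta(\Pi/\ell)=0$ and $\delta(\ell/\Pi)\ge\theta$.
\end{lemma}

\paragraph{Base planes.}
Let $\Delta_i$ be the triple of vertices other than $x_i$, and let $B_i$ be
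the \emph{base plane} that it spans. The \emph{top plane} $\pi_i$ passes
through $x_i$ and is parallel to $B_i$; by (\ref{vol}), it is determined by
$\Delta_i$. Put $b_i=\max_{j\ne i}\delta(x_j/B_i)$.

\begin{lemma}\label{base}
For each $i$ we have $b_i\le1/2$ and $\delta(x_i/\Delta_i)\ge c+b_i$.
\end{lemma}
\begin{proof}
Take $i=0$ and write $B=B_0$, $b=b_0$. The second claim is equivalent to
$\delta(\Delta_0)\le3-b$. We may assume that $b=\delta(x_1/B)>0$. Apply
Lemma~\ref{planes} to $x_1$ and $B$, with $\sigma=1$.

Suppose (a) holds. If $b\le1/2$, then
$\delta(\Delta_0)\le\delta(B)+3b\le3-b$. If $b>1/2$, note that $B$ and $x_0$
fix the area of $\Delta_0$. The planar bound $O(n^{9/4+\eps})$ of \cite{AS}
gives $\delta(\Delta_0/B,x_0)\le9b/4$. Hence
$\delta(x)\le(2-2b)+1+9b/4\le13/4$, which is false.

Suppose (b) holds. Then $\delta(x_1/G)\ge b$, so
$\delta(x_1,G)\le1+(1-2b)_+$ by Lemma~\ref{lines}. We may assume that
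$x_2\notin G$, so that $G$ and $x_2$ determine $B$. If $b\le1/2$, then
$\delta(\Delta_0)\le(2-2b)+1+b=3-b$. If $b>1/2$, then $\delta(G)\le1-b$. Now
fix $G$, $x_2$ and $x_0$. If $G$ is not parallel to $x_2x_3$, then $x_3$
determines $x_1$ through (\ref{vol}). If it is parallel, then $x_3$ is
already determined. In both cases $\delta(x)\le(1-b)+2+b=3$, which is false.
\end{proof}

\paragraph{From top planes to top lines.}
Apply Lemma~\ref{planes} to $x_0$ and $\pi_0$. Here
$\kappa=\delta(x_0/\pi_0)\ge c+b_0$. Since $\pi_0$ and $x_1$ determine $B_0$,
\[
3+c\le\delta(\pi_0)+\kappa+1+2b_0 .
\]
Suppose (a) holds. If $\kappa\le1/2$, the right side is at most
$4-3\kappa+2b_0\le4-3c$, so $c\le1/4$. If $\kappa>1/2$, it is at most
$3-\kappa+2b_0\le3-c+b_0$, so $b_0\ge2c>1/2$. Both are impossible, so (b)
holds.

Thus, for each $i$, there is a \emph{top line} $\ell_i$, with
$x_i\in\ell_i\subset\pi_i$ and $\delta(\ell_i/\Delta_i)=0$. We call
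$\varphi_i=(x_i,\ell_i)$ the \emph{flag} of $x_i$, and put
$\kappa_i=\delta(x_i/\ell_i)$ and $\lambda_i=\delta(\ell_i/x_i)$. We claim
that
\begin{equation}\label{kl}
\kappa_i\ge\delta(x_i/\Delta_i)\ge c+b_i,\qquad \lambda_i\ge c-b_i/3>0 .
\end{equation}
Only the bound on $\lambda_i$ needs proof; take $i=0$. If $\ell_0$ is
parallel to an edge of $\Delta_0$, one endpoint of that edge is determined by
$\varphi_0$ and the remaining vertices, so $3+c\le3+\lambda_0$.

Otherwise put $C=(\varphi_0,x_3,B_0)$ and
$b'=\max\{\delta(x_1/C),\delta(x_2/C)\}\le b_0$. Given $\varphi_0$ and $x_3$,
either of $x_1,x_2$ determines $B_0$, so $\delta(B_0/\varphi_0,x_3)\le1-b'$.
Given $C$, equation (\ref{vol}) confines $x_1$ to a line in $B_0$ that
depends injectively on $x_2$, so $\delta(x_1,x_2/C)\le4b'/3$ by
Lemma~\ref{lines}. Hence $3+c\le(1+\lambda_0)+1+(1-b')+4b'/3$, which proves
(\ref{kl}).

\begin{lemma}\label{cluster}
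For each $i$ there is a plane $\Pi_i\supset\ell_i$ with
$\delta(\Pi_i/\ell_i)=\delta(\Pi_i/x_i)=0$. With $\eta_i=\delta(\Pi_i)$, it
satisfies
\begin{equation}\label{sizes}
\tfrac34<\lambda_i+2\kappa_i\le\delta(x_i/\Pi_i)\le1-\eta_i,\qquad
\delta(\varphi_i/\Pi_i)\le2-2\kappa_i-2\eta_i .
\end{equation}
In particular $\eta_i<1/4$. Moreover, $\delta(x_i/G,\Pi_i)<3/4$ for every
line $G\ni x_i$.
\end{lemma}
\begin{proof}
Drop the index $i$, and write $p=x_i$. By (\ref{kl}), $\lambda+3\kappa>1$ and
$\lambda+2\kappa>3/4$. Take $\Pi$ from Lemma~\ref{gk}, with $\theta$
sufficiently close to $2\lambda+\kappa$. Then
\[
s:=\delta(p/\Pi)\ge\delta(\ell/\Pi)+\kappa-\lambda>\max\{3/4,\,1-\kappa\}.
\]
Let $G\ni p$ be a line with $g:=\delta(p/G,\Pi)>1/2$. By Lemma~\ref{lines},
$\delta(G/p)=0$. Since $\lambda>0$, we have $G\ne\ell$, so $p=G\cap\ell$.
Therefore
\begin{equation}\label{heavy}
\kappa=\delta(p/\ell,\Pi)\le\delta(G/\Pi)=s-g .
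\end{equation}
This gives $g\le1-\kappa<3/4$, the last assertion.

Suppose that $\delta(\Pi/p)>0$. Let $\Pi'$ be an independent copy of $\Pi$
over $p$. Then $G=\Pi\cap\Pi'$ is a line through $p$, and
\[
g\ge\delta(p/\Pi,\Pi')\ge\delta(p)+2\delta(\Pi/p)-2\delta(\Pi)
=2s-\delta(p)\ge2s-1>1/2 .
\]
Now (\ref{heavy}) yields $s\le1-\kappa$, a contradiction. Hence
$\delta(\Pi/p)=0$ and $s\le1-\eta$. Lemma~\ref{lines}, applied over $\Pi$,
gives $\lambda\le s-2\kappa$. Finally,
$\delta(\varphi/\Pi)=s+\lambda\le2s-2\kappa$.
\end{proof}

No plane $\Pi_i$ contains three vertices, for it would then be a base plane
violating Lemma~\ref{base}. So, after relabeling, either
$\Pi_0=\Pi_1\ne\Pi_2=\Pi_3$, or $\Pi_3$ differs from $\Pi_0,\Pi_1,\Pi_2$. We
first rule out the former situation, which splits into two cases.

\paragraph{Two parallel planes.}
Suppose that $\Pi_0=\Pi_1$ is parallel to $\Pi_2=\Pi_3$. Then $\ell_0$ and
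$\ell_1$ both have the direction $u$ of the line $E=x_2x_3$. The flags
$\varphi_0,\varphi_1$ and the point $x_2$ determine $x_3$, and
$\delta(\varphi_i)\le2-2\kappa_i$ by (\ref{sizes}). Hence
\begin{equation}\label{par}
3+c\le\delta(\varphi_0)+\delta(\varphi_1)-\delta(u)+1
\le5-2\kappa_0-2\kappa_1-\delta(u).
\end{equation}
In particular, $\delta(u)\le2-5c<1$.

Say $a:=\delta(x_2/E)\ge\delta(x_3/E)$. We have
$3+c\le\delta(x_2,E)+2\le3+(1-2a)_+$. So $a<1/2$, $\delta(x_2,E)\le2-2a$, and
$\delta(x_2,x_3)\le2-a$. Also $\delta(x_2,x_3)\le\delta(u)+1+a$. Adding the
last two bounds gives $\delta(x_2,x_3)\le(3+\delta(u))/2$. By (\ref{kl}),
\[
\kappa_0,\kappa_1\ge2+c-\delta(x_2,x_3)\ge c+(1-\delta(u))/2 .
\]
Substituting in (\ref{par}) gives $\delta(u)\ge5c>1$, a contradiction.

\paragraph{Two intersecting planes.}
Suppose that $\Pi_0=\Pi_1$ and $\Pi_2=\Pi_3$ meet in a line. Put
$C=(\Pi_0,\Pi_2)$, and choose coordinates $(\xi,y)$ in $\Pi_0$, definable from
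$C$, in which this line is $y=0$. If $x_2x_3$ were parallel to it, then
$C,x_0,x_1,x_2$ would determine $x_3$, giving
$\delta(x)\le\eta_0+\eta_2+2(1-\eta_0)+(1-\eta_2)\le3$. So the line $x_2x_3$
meets it at a point $z=(\zeta,0)$.

Write $x_i=(\xi_i,y_i)$ for $i=0,1$; here $y_i\ne0$. The line $\ell_0$ is
parallel to $zx_1$, and $\ell_1$ is parallel to $zx_0$. If $(k_i,1)$ is the
direction of $\ell_i$, we obtain the matching equation
\[
\xi_1-k_0y_1=\zeta=\xi_0-k_1y_0 .
\]
It says that the point $p=(\xi_0,y_0,k_0)$, which encodes $\varphi_0$, lies
on a plane $\pi$ that encodes $\varphi_1$. The two flags determine $z$, and
together with $x_2$ they determine $x_3$. Thus
\[
D:=\delta(p,\pi/C)\ge3+c-(\eta_0+\eta_2)-(1-\eta_2)=2+c-\eta_0 .
\]
By (\ref{sizes}), both $\delta(p/C)$ and $\delta(\pi/C)$ are at most
$\sigma:=2-2c-2\eta_0$. So $\kappa:=\delta(p/\pi,C)\ge D-\sigma\ge3c>3/4$.

Apply Lemma~\ref{planes} over $C$. In case (a),
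$D\le\max\{2\sigma-\kappa,\,3\sigma-3\kappa\}$. As $\kappa\ge D-\sigma$, this
gives $D\le3\sigma/2$, that is, $4c\le1-2\eta_0$, which is false. In case
(b), $p$ lies on a line $G$ with $\delta(p/G,C)>3/4$. If $G$ projects to a
single point of $\Pi_0$, then $\delta(p/G,C)\le\lambda_0\le1-2c<1/2$.
Otherwise $G$ projects bijectively onto a line $G'\ni x_0$, and
$\delta(x_0/G',\Pi_0)>3/4$, contrary to Lemma~\ref{cluster}. This case is
therefore impossible too.

\paragraph{The general matching equation.}
From now on $\Pi_3$ differs from $\Pi_0,\Pi_1,\Pi_2$. Label the vertices so
that $\eta_2\le\eta_0,\eta_1$. Let $\boldsymbol\Pi$ be the tuple of the four
planes, and let $F$ be the field generated by their normalized coefficients.

We have $\pi_i\ne\Pi_i$, since otherwise $B_i$ is parallel to $\Pi_i$ and
$\delta(x)\le2+2b_i\le3$. So $\ell_i=\Pi_i\cap\pi_i$ is defined over
$F(\Delta_i)$. Also $\delta(\boldsymbol\Pi/\Delta_i)=0$, whence
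$\delta(x_i/\boldsymbol\Pi,\Delta_i)\ge c>0$. It follows that
\begin{equation}\label{gen}
\text{$x_i$ is a generic point of $\ell_i$ over $F(\Delta_i)$.}
\end{equation}

\begin{lemma}\label{generic}
For $i\ne j$, the point $x_i$ is generic in $\Pi_i$ over $F(x_j)$.
\end{lemma}
\begin{proof}
The argument is symmetric in the four indices; take $i=0$, $j=1$. If the
claim fails, the locus of $x_0$ over the algebraic closure of $F(x_1)$ is an
irreducible curve, which must be $\ell_0$ by (\ref{gen}). Then
$\delta(\ell_0/\boldsymbol\Pi,x_1)=0$. One of the edges $x_1x_2$, $x_1x_3$,
say the first, is not parallel to $\ell_0$, and together with $\ell_0$ it
determines $B_0$. Using (\ref{kl}) and (\ref{sizes}),
\[
\delta(x)\le2+\eta_0+\eta_3+\kappa_0+b_0
\le2+(\eta_0+2\kappa_0)+\eta_3-c<3 ,
\]
a contradiction.
\end{proof}

In particular, $x_3\notin\Pi_0\cup\Pi_1\cup\Pi_2$. Put $F'=F(x_3)$ and
translate $x_3$ to the origin. Then $[x_0,x_1,x_2]=1$, and
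$\Pi_i=\{y:\nu_i\cdot y=1\}$ for $i=0,1,2$, with $\nu_i$ defined over $F'$.
The matrix
\[
M=(M_{ij})=(\nu_i\cdot x_j)_{0\le i,j\le2}
\]
has unit diagonal. By Lemma~\ref{generic}, none of its entries is zero.

Represent a flag in $\Pi_i$ by a pair $(p,L)$, where $p$ is its point and $L$
is normal to the plane through the origin that contains its line. Such pairs
are points of the threefold
$\Fl=\{(p,L)\in\mathbb P^2\times\mathbb P^2:L\cdot p=0\}$, which we consider
over the algebraic closure of $K$. For $\varphi_0$ and $\varphi_1$ the normals
are $L_0=\nu_0-x_1\times x_2$ and $L_1=\nu_1-x_2\times x_0$. We say that
$(p,L)$ and $(p',L')$ \emph{match} if
\[
\Phi:=(L\cdot p')(L'\cdot p)+[L,\nu_0,\nu_2](\nu_1\cdot p')(L'\cdot p)
-(\nu_0\cdot p)(\nu_2\cdot p')[L,L',\nu_1]=0 .
\]
For $\nu_0=\nu_1=\nu_2$ this is the matching condition of \cite{AS}, up to
normalization.

The form $\Phi$ is invariant under unimodular changes of basis, with normals
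transforming dually. In the basis $x_0,x_1,x_2$, the $\nu_i$ are the rows of
$M$, and
\begin{equation}\label{flags}
\varphi_0=(e_0,(0,M_{01},M_{02})),\qquad \varphi_1=(e_1,(M_{10},0,M_{12})).
\end{equation}
Hence $\varphi_0$ and $\varphi_1$ match:
\[
\Phi=M_{01}M_{10}+(M_{02}M_{21}-M_{01})M_{10}-M_{21}M_{02}M_{10}=0 .
\]
They also determine $x_2$, once the $\nu_i$ are known. Indeed,
$x_1\times x_2$ is the unique vector orthogonal to $x_1$ that differs from
$\nu_0$ by a multiple of $L_0$, because $L_0\cdot x_1\ne0$. We recover
$x_2\times x_0$ in the same way, and these two products determine $x_2$.

Call a pair of flags \emph{degenerate} if they lie on irreducible curves
$A,A'\subset\Fl$, respectively, such that $\Phi$ vanishes on $A\times A'$.
The form $\Phi$ is bilinear in $p\otimes L$ and $p'\otimes L'$. So a pair is
degenerate exactly when, in the Segre embedding, there are $\Phi$-orthogonal
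linear subspaces $\Lambda,\Lambda'$ such that the two flags are non-isolated
points of $\Lambda\cap\Fl$ and $\Lambda'\cap\Fl$. Local fiber dimension is
upper semicontinuous, and Grassmannians are complete. Therefore degeneracy is
a Zariski closed condition on $\nu_0,\nu_1,\nu_2$ and the two flags, defined
over $\mathbb Q$.

\begin{lemma}\label{nondeg}
The pair $(\varphi_0,\varphi_1)$ is not degenerate.
\end{lemma}
\begin{proof}
We specialize $M$ to a matrix of rank one, which corresponds to the planar
problem.

First, $(x_0,x_1,x_2)$ has transcendence degree $5$ over $F'$. It is at most
$5$ by (\ref{vol}), and $x_1$ contributes $2$. Suppose that $(x_0,x_2)$ has
degree at most $2$ over $F'(x_1)$. By (\ref{gen}), $x_0$ and $x_2$ then have
degree $1$ each and are independent, so the locus of the pair is
$\ell_0\times\ell_2$. Thus $[y,x_1,y']=1$ for all $y\in\ell_0$ and
$y'\in\ell_2$. The directions $u_0=M_{02}x_1-M_{01}x_2$ and
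$u_2=M_{20}x_1-M_{21}x_0$ of these lines must then satisfy $[u_0,x_1,u_2]=0$.
But this determinant equals $-M_{01}M_{21}\ne0$.

Let $\rho$ be the rank of $M$. Its column space is the image of the map
$y\mapsto(\nu_i\cdot y)_i$. Let $\cal A$ be the affine space of matrices with
unit diagonal whose columns lie in this image; it has dimension $3(\rho-1)$.
We claim that $M$ is generic in $\cal A$ over a field of definition of
$\cal A$. For $\rho=1$ there is nothing to prove.

If $\rho=2$, then $\cal A$ is defined over $F'$. The matrix $M$ determines
each $x_j$ up to adding a multiple $t_jw$ of a fixed kernel vector $w$, and
(\ref{vol}) imposes a nontrivial linear equation on $(t_0,t_1,t_2)$. So $M$
has degree at least $5-2=3$ over $F'$.

If $\rho=3$, then $\cal A$ is defined over $\mathbb Q$, and $M$ has degree
$5$ over $F'$. Write $\Pi_i=\{y:a_i\cdot y=h_i\}$ in the original
coordinates, with coefficients in $F$. Then
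\[
\det M=[\nu_0,\nu_1,\nu_2]
=\frac{[a_0,a_1,a_2]}{\prod_{i=0}^2(h_i-a_i\cdot x_3)}\in F' .
\]
The $a_i$ are independent, so the denominator is a nonconstant function of
$x_3\in\Pi_3$. By Lemma~\ref{generic}, $\det M$ is transcendental over $F$.
Hence $M$ has degree $6$ over $F$, and the claim follows.

Now suppose that the pair (\ref{flags}) is degenerate. As this is a closed
condition, it remains degenerate when $M$ is replaced by any matrix of
$\cal A$ with nonzero entries, whose rows then serve as the $\nu_i$. Take the
rank-one matrix $(v_i/v_j)$, where $v$ is the first column of $M$. Its rows
are nonzero multiples of one vector $\nu$, so
\[
\Phi=(L\cdot p')(L'\cdot p)-\gamma\,(\nu\cdot p)(\nu\cdot p')[L,L',\nu],
\qquad\gamma\ne0 .
\]
At the pair (\ref{flags}), the quantities $\nu\cdot p$, $\nu\cdot p'$ and
$[L,L',\nu]$ are all nonzero. Choose affine coordinates in the plane
$\nu\cdot p=1$ so that neither of the two lines is vertical. Describe a flag
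by $(\xi,k,m)$, where $y=kx+m$ is its line and $\xi$ is the abscissa of its
point. Then $\Phi=0$ becomes equation (\ref{planar}) of the appendix, with
$k\ne k'$ at our pair. Lemma~\ref{asym} shows that such a pair is not
degenerate, a contradiction.
\end{proof}

\paragraph{Counting matching pairs.}
Put $P=(\Pi_0,\Pi_1,\Pi_2,x_3)$. Since $P$, $\varphi_0$ and $\varphi_1$
determine $x$,
\begin{equation}\label{lower}
\delta(\varphi_0,\varphi_1/P)\ge2+c-\eta_0-\eta_1-\eta_2 .
\end{equation}
Parametrize the flags in $\Pi_0$ and in $\Pi_1$ by three real coordinates, as
above. Join two flags if they match and do not form a degenerate pair. This
bipartite graph is semi-algebraic of bounded complexity.

It contains no $K_{t,t}$, for an absolute constant $t$. Indeed, the two sides
of a $K_{t,t}$ span $\Phi$-orthogonal subspaces. By B\'ezout's theorem, a
linear section of $\Fl$ has boundedly many isolated points. For large $t$,
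each side therefore contains a non-isolated point, and these two flags form a
degenerate pair.

By the theorem of Fox, Pach, Sheffer, Suk and Zahl~\cite[Theorem 1.1]{FPSSZ},
a $K_{t,t}$-free semi-algebraic bipartite graph of bounded complexity, on
$N_0$ and $N_1$ points of $\reals^3$, has
$O((N_0N_1)^{3/4+\eps}+N_0+N_1)$ edges. By Lemma~\ref{nondeg},
$(\varphi_0,\varphi_1)$ is an edge, and by (\ref{sizes}),
$\delta(\varphi_i/P)\le2-2c-2\eta_i$. Hence
\[
\delta(\varphi_0,\varphi_1/P)\le
\max\left\{3-3c-\tfrac32(\eta_0+\eta_1),\;2-2c\right\}.
\]
The second term is smaller than the right side of (\ref{lower}), because
$\eta_0+\eta_1+\eta_2<3/4<3c$. Comparing the first term with (\ref{lower}),
we get
\[
4c\le1+\eta_2-\tfrac12(\eta_0+\eta_1)\le1 .
\]
This contradicts $c>1/4$ and proves the theorem. $\Box$

\paragraph{Discussion.}
Theorem~\ref{main} does not determine the order of magnitude, which remains
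open. Take $n/2$ points in a plane and $n/2$ points in a parallel plane at
distance $3$. Every unit-area triangle in the first plane then yields $n/2$
unit-volume tetrahedra. So an exponent below $29/9$ would also improve the
planar bound of \cite{RS}, and $13/4$ exceeds that value by only $1/36$. The
threshold $c=1/4$ arises in several separate steps: for rich top planes, in
the use of Lemma~\ref{gk}, and in counting matching pairs. Each of them would
have to be sharpened to lower the exponent. We expect the bound
$O(n^{d+1/4+\eps})$ to hold in every dimension $d$, but have not proved it.

\appendix
\section{Incidence lemmas and asymptotes}

We prove the three incidence lemmas stated in Section~2, and then treat the
planar matching equation.

\begin{proof}[Proof of Lemma~\ref{lines}]
By \cite{ST}, $N$ points and $N'$ lines have $O((NN')^{2/3}+N+N')$
incidences. Apply this to definable sets containing $p$ and $G$ whose
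dimensions approach $\delta(p)$ and $\delta(G)$. This gives the first bound.

Put $\lambda=\delta(G/p)$, so that $\delta(p,G)=\delta(p)+\lambda$ and
$\delta(G)=\delta(p)+\lambda-\kappa$. If $\kappa$ and $\lambda$ are both
positive, the maximum must be attained by its first term. This rearranges to
$\lambda\le\delta(p)-2\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{planes}]
Let $q$ be an independent copy of $p$ over $\pi$. Then $q\ne p$; let $G$ be
the line $pq$. Interchanging $p$ and $q$ if necessary, assume that
$t:=\delta(G/p,\pi)\ge\delta(G/q,\pi)$. We have $t\le\kappa$, and
\[
\delta(p,G/\pi)=\kappa+t,\qquad
\delta(p/G,\pi)\ge\delta(p/G,q,\pi)\ge\kappa-t .
\]
If $t=0$, these relations give $\delta(G/\pi)=0$, which is (b).

Let $t>0$. Then $\delta(G/p)>0$, and $\delta(G/p)\le\sigma-2(\kappa-t)$. This
follows from Lemma~\ref{lines} if $t<\kappa$, and from
$\delta(G/p)\le\delta(q)$ if $t=\kappa$. The lines and planes through $p$ are
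the points and lines of a projective plane. Lemma~\ref{lines}, applied there
over $p$, gives
\[
\delta(\pi/p,G)\le(\delta(G/p)-2t)_+\le(\sigma-2\kappa)_+ .
\]
Therefore
\[
\delta(\pi)=\delta(p)+\delta(G/p)+\delta(\pi/p,G)-\kappa-t
\le2\sigma-3\kappa+t+(\sigma-2\kappa)_+ ,
\]
and (a) follows from $t\le\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gk}]
By \cite[Theorem 4.5]{GK}, if $N$ lines in $\reals^3$ have at most $B$ in any
plane, and $k\ge3$, then $O(N^{3/2}/k^2+NB/k^3+N/k)$ points lie on at least
$k$ of the lines.

Fix a rational $\theta'$ with $\max\{0,\theta\}<\theta'<2\lambda+\kappa$, and
a small $\eps>0$. Let $X\ni\ell$ be a definable set of lines with
$\delta(X)<\delta(\ell)+\eps$. As long as some plane contains more than
$n^{\theta'}$ of the remaining lines, remove those lines. With ties broken by
the well-ordering, this process is definable.

Suppose that $\ell$ survives. Then $p$ lies on at least $n^{\lambda-\eps}$
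surviving lines, so
\[
\delta(p)\le\max\left\{\tfrac32\delta(\ell)-2\lambda,\;
\delta(\ell)+\theta'-3\lambda,\;\delta(\ell)-\lambda\right\}+O(\eps).
\]
Since $\delta(\ell)=\delta(p)+\lambda-\kappa$, the three terms fall short of
$\delta(p)$ by $(\lambda+3\kappa-\delta(p))/2$, by $2\lambda+\kappa-\theta'$,
and by $\kappa$, respectively. This is impossible for small $\eps$.

So $\ell$ is removed together with some plane $\Pi$, which is definable from
$\ell$. At most $|X|/n^{\theta'}$ planes are used, and hence
$\delta(\ell/\Pi)=\delta(\ell)-\delta(\Pi)\ge\theta'-\eps\ge\theta$.
\end{proof}

The last lemma is a form of Lemma 2.2 of \cite{AS}, and ends, as that lemma
does, by recovering a flag from asymptotes. We give a proof because the
specialization in Lemma~\ref{nondeg} may produce curves that are not real.

\begin{lemma}\label{asym}
Work over an algebraically closed field of characteristic zero, and let
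$\gamma\ne0$. There are no irreducible affine curves $A$ and $A'$, in the
spaces of triples $(\xi,k,m)$ and $(\xi',k',m')$, such that $k'-k$ does not
vanish identically on $A\times A'$ and
\begin{equation}\label{planar}
(V+U\xi)(V+U\xi')=\gamma U\quad\text{on }A\times A',
\qquad\text{where }U=k'-k,\ V=m'-m .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $k$ is nonconstant on $A$ and $k'$ is nonconstant on $A'$. For a
generic value $t$, there are smooth points of $A$ and $A'$ at which $k-t$ and
$k'-t$ are local parameters. In the local ring of $A\times A'$ at this pair
of points, $U$ is a regular parameter. By (\ref{planar}), $V$ vanishes
wherever $U$ does, so $U$ divides $V$. Then $U^2$ divides $\gamma U$, which is
absurd.

Interchanging $A$ and $A'$ only changes the sign of $\gamma$, so we may assume
that $k$ is constant. Then $A$ is a curve in the $(\xi,m)$-plane. For each
point of $A'$ with $U\ne0$, equation (\ref{planar}) defines an irreducible
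hyperbola in this plane, which must coincide with $A$. Its asymptotes are
$m=m'+U\xi$ and the horizontal line $m=m'+U\xi'$. They determine $U$, $m'$
and $\xi'$. Thus $A'$ has only one point with $U\ne0$, which is impossible
for an irreducible curve.
\end{proof}

\end{document}
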